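\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Localized quantitative estimates from one Carleman weight]{Localized quantitative estimates for the Navier-Stokes equations from a single Carleman weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barker's localized quantitative form of the Escauriaza-Seregin-\v{S}ver\'ak theorem. Let $(v,p)$ be a smooth solution of the Navier-Stokes equations on $B(0,4)\times(-16,0]$, with $v$ bounded in $L^\infty_tL^3_x$ by a large number $M$ and $p$ bounded in $L^{3/2}_{x,t}$ by $M^2$. We show that
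$$|v|\le \exp\exp\exp(M^4)\quad\text{on } B(0,1)\times(-1,0].$$
The localized triple logarithmic blow-up rate follows, with any exponent below $\frac14$ in place of $\frac1{1129}$. The proof needs no truncation and no local-in-space smoothing, and it replaces the three Carleman steps of Tao's strategy by one. The only result quoted from Navier-Stokes theory is $\ep$-regularity.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Leray \cite{Le} it has been known that a solution of the three-dimensional Navier-Stokes equations
\begin{equation}\label{NSE}
\p_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0
\end{equation}
can blow up only if its $L^q$ norms, $q>3$, grow at least at a power rate. The exponent $q=3$ is \textit{critical}: the $L^3$ norm is unchanged by the symmetry
\begin{equation}\label{rescale}
(v,p)(x,t)\mapsto\big(\lambda v(\lambda x,\lambda^2t),\,\lambda^2p(\lambda x,\lambda^2t)\big),\qquad\lambda>0.
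\end{equation}
Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved, by compactness and backward uniqueness, that the $L^3$ norm is unbounded in every neighborhood of a singular point. Tao \cite{Tao} obtained a \textit{quantitative} version on $\R^3$: a bound $M$ in $L^\infty_tL^3_x$ gives a pointwise bound $\exp\exp\exp(M^C)$. Barker \cite{Ba} then proved a version that is both quantitative and \textit{local}. The purpose of this paper is to give a simple and self-contained proof of Barker's results.

\subsection{Main Results}

\begin{theorem}\label{locest}
There is a universal constant $M_0$ with the following property. Let $M\ge M_0$, and let $(v,p)$ be a smooth solution of \eqref{NSE} on $B(0,4)\times(-16,0]$ such that
\begin{equation}\label{hyp}
\|v\|_{L^\infty_tL^3_x(Q(0,4))}\le M\qquad\text{and}\qquad\int_{Q(0,4)}|p|^{\frac32}\,dxdt\le M^3 .
\end{equation}
Then
\begin{equation}\label{mainest}
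|v|\le\exp\exp\exp(M^4)\qquad\text{on } B(0,1)\times(-1,0].
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{Ba}. There the pressure integral is assumed to be at most $M$, and the bound $\exp\exp\exp(M^{1128})$ is obtained on a smaller cylinder. The next statement, with $\alpha=\frac1{1129}$, contains \cite[Theorem 2]{Ba}.

\begin{theorem}\label{rate}
Let $(v,p)$ be a smooth suitable weak solution of \eqref{NSE} on $B(0,4)\times(0,T_*)$, and let $(x_0,T_*)$ be a singular point with $x_0\in B(0,4)$. Then for all $0<\delta<4-|x_0|$ and $0<\alpha<\frac14$,
\begin{equation}\label{rateeq}
\limsup_{t\uparrow T_*}\frac{\|v(\cdot,t)\|_{L^3(B(x_0,\delta))}}{\Big(\log\log\log\big((T_*-t)^{-\frac14}\big)\Big)^{\alpha}}=\infty .
\end{equation}
\end{theorem}

\subsection{Comparison with Earlier Work and New Ingredients}

We keep the outline of Tao \cite{Tao}, in the physical space form of Barker and Prange \cite{BP}. Concentration at a given scale forces a definite amount of $L^3$ mass into an annulus at the final time, and only boundedly many disjoint annuli can carry such mass. The notions of an \textit{annulus} and an \textit{epoch of regularity} also come from these papers.

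To carry this out locally, \cite{Ba} proves Morrey bounds and uses local-in-space smoothing to quantify the truncation procedure of Neustupa and Penel \cite{NP}. This produces a forced solution on $\R^3$, whose regular regions are found by energy estimates and the theory of mild solutions. Smoothing is used again to propagate concentration backward in time. Finally, two Carleman inequalities from \cite{Tao} are applied in three steps: unique continuation, backward uniqueness, and unique continuation again. The later work of Barker and Popkin \cite{BPo} on forced equations retains both the truncation and these three steps. Our proof differs in three ways.

\begin{itemize}
\item[1)] \textit{One Carleman inequality, applied once per scale.} This is the main point. We use the weight $e^g$, where
$$g(x,t)=\frac{R\big(4x_1+\sqrt{d^2+|x|^2}\big)-|x|^2-R^2(\sqrt t-1)^2}{4t},\qquad 1\ll d\ll R,$$
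and time is reversed. The set $\{g\ge0\}$ is a flat lens, of width about $R$ and duration about $1$. Its rim enters the ball $|x|\le d$, where the solution may be large, only during a time of order $\sqrt{d/R}$ around $t=1$. So the lens fits inside the union of an annulus and an epoch of regularity, and it joins the concentration point directly to the final time. The term $\sqrt{d^2+|x|^2}$ supplies the convexity that absorbs the large coefficients in the epoch.
\item[2)] \textit{No truncation.} The harmonic part of the pressure is negligible at small scales. What remains is a density $f$ whose integral is $O(M^3)$ at every time. Hence $\ep$-regularity fails on only $O(M^3)$ balls at each scale.
\item[3)] \textit{No backward propagation.} An elliptic estimate at a fixed time bounds $f$ by the enstrophy. It yields both the concentration of vorticity and the epoch of regularity.
\end{itemize}

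Several ingredients are borrowed. Lemma \ref{weighted} is \cite[Lemma 4.1]{Tao}, which has its origin in \cite{ESS}. Gaussian weights and convexification are classical in parabolic unique continuation; see \cite{ESS,KT}. We have not found the above weight, or this use of it, in the literature. The splitting of the pressure is standard and is used in \cite{ESS}. Counting bad points by means of the $L^\infty_tL^3_x$ norm goes back to Neustupa \cite{Ne}. Regular annuli were obtained from $\ep$-regularity and pigeonholing in \cite{BP}, and Lei and Ren \cite{LR} found quantitative annuli and epochs for general local suitable weak solutions.

Very recently, Liu and Meng \cite{LM} proved the bound $\exp\exp(CM^{805})$ for classical solutions on all of $\R^3$. They also count bad balls with the density $|v|^3+|p|^{3/2}$, and they find an epoch by averaging in time. Their argument combines a Gaussian Carleman estimate with a second one, which is iterated on slabs. In the whole space their bound is stronger than \eqref{mainest}, but their theorem does not cover local solutions.

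\subsection{Extensions and Open Problems}

For classical solutions on $\R^3$, the pressure bound in \eqref{hyp} follows from the velocity bound, after multiplying $M$ by a constant. Thus our argument also gives a short proof of Tao's estimate for the velocity. We do not prove a local analogue of the bound in \cite{LM}. Our additional exponential comes from the choice of the annulus in Step 4 of Proposition \ref{regions}.

\section{Preliminaries}

\subsection{Notation}

For $z=(x,t)$ we put $Q(z,r):=B(x,r)\times(t-r^2,t)$, and $Q(0,r):=Q((0,0),r)$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with a universal constant $C$. The parameters $M$ and $K$ are always taken larger than a suitable universal constant. Repeated indices are summed, $\mathcal R_i$ are the Riesz transforms, $\omega:=\nabla\times v$, and
$$L:=\p_t+\Delta .$$

A \textit{suitable weak solution} on a cylinder is a distributional solution with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}_{x,t}$ that satisfies the local energy inequality
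\begin{equation}\label{lei}
\int|v|^2\phi\,dx\Big|_{t}+2\int^t\!\!\int|\nabla v|^2\phi\le\int^t\!\!\int|v|^2L\phi+(|v|^2+2p)\,v\cdot\nabla\phi
\end{equation}
for almost every $t$ and all smooth $\phi\ge0$ vanishing near the parabolic boundary. A solution that is smooth on a closed cylinder is suitable there. A point $z$ is \textit{singular} if $v\notin L^\infty(Q(z,r))$ for all small $r>0$.

From harmonic analysis we use the Calder\'on-Zygmund, Hardy-Littlewood-Sobolev and Hardy-Littlewood maximal inequalities \cite{St}. We also use the following consequence of the mean value property. If $h$ is harmonic in $B(x,\rho)$, $s\in\{\frac32,3\}$ and $0<\theta\le\frac12$, then
\begin{equation}\label{harm}
\int_{B(x,\theta\rho)}|h|^s\lesssim\theta^3\int_{B(x,\rho)}|h|^s .
\end{equation}

\subsection{Two Standard Lemmas}

The first lemma is the $\ep$-regularity criterion of Caffarelli, Kohn and Nirenberg \cite{CKN}. For this form, see \cite[Lemma 2.2]{ESS} or \cite[Lemma 6.1]{Se}.

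\begin{lemma}\label{ckn}
There is a universal $\ep_0>0$ such that, if $(v,p)$ is a suitable weak solution on $Q(z,r)$ and $r^{-2}\int_{Q(z,r)}(|v|^3+|p|^{\frac32})\le\ep_0$, then $|\nabla^jv|\lesssim r^{-j-1}$ on $Q(z,\frac r2)$ for $0\le j\le3$.
\end{lemma}

We fix $\ep:=\ep_0/3$. The second lemma is an integration by parts, whose proof we include for completeness.

\begin{lemma}[{\cite[Lemma 4.1]{Tao}}]\label{weighted}
Let $g(x,t)$ be smooth and real, and let $w(x,t)$ be a smooth vector field supported in a fixed ball of $\R^3$. Put
$$G:=\p_tg-\Delta g-|\nabla g|^2,\qquad E(t):=\int\big(|\nabla w|^2+\tfrac12G|w|^2\big)e^g\,dx .$$
Then
$$E'(t)\ge\int\big(2\,\p_{ij}g\;\p_iw\cdot\p_jw+\tfrac12(LG)|w|^2-\tfrac12|Lw|^2\big)e^g\,dx .$$
\end{lemma}

\begin{proof}
Let $\langle a,b\rangle:=\int a\cdot b\,e^gdx$. The operator $S:=\Delta+\nabla g\cdot\nabla-\frac12G$ is symmetric for this product, and $E=-\langle Sw,w\rangle$. Since $L-S=\p_t-\nabla g\cdot\nabla+\frac12G$, one integration by parts gives $\frac d{dt}\langle a,b\rangle=\langle(L-S)a,b\rangle+\langle a,(L-S)b\rangle$. Therefore
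$$-E'=\langle[L,S]w,w\rangle+2\langle(L-S)w,Sw\rangle\le\langle[L,S]w,w\rangle+\tfrac12\langle Lw,Lw\rangle .$$
As $Lg-G=2\Delta g+|\nabla g|^2$, we have
\begin{align*}
[L,S]w&=2\p_{ij}g\,\p_{ij}w+\nabla(Lg-G)\cdot\nabla w-\tfrac12(LG)w\\
&=2e^{-g}\p_i\big(e^g\,\p_{ij}g\,\p_jw\big)-\tfrac12(LG)w .
\end{align*}
Another integration by parts finishes the proof.
\end{proof}

\section{Localized Estimates at Small Scales}

In this section and the next, $(v,p)$ is as in Theorem \ref{locest}. By Fatou's lemma, $\|v(\cdot,t)\|_{L^3(B(0,4))}\le M$ for every $t\in(-16,0]$. On $B(0,4)$ we define
$$q:=\mathcal R_i\mathcal R_j(\one_{B(0,4)}v_iv_j),\qquad f:=|v|^3+|q|^{\frac32}.$$
The Calder\'on-Zygmund inequality gives
\begin{equation}\label{mass}
\int_{B(0,4)}f(x,t)\,dx\lesssim M^3\qquad\text{for every } t\in(-16,0].
\end{equation}

\begin{lemma}\label{local}
Let $z=(x,t)\in B(0,2)\times(-4,0]$ and $0<r\le M^{-5}$.
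\begin{itemize}
\item[(i)] If $r^{-2}\int_{Q(z,r)}f\le\ep$, then $|\nabla^jv|\lesssim r^{-j-1}$ on $\overline{Q(z,r/2)}$ for $0\le j\le3$.
\item[(ii)] $\displaystyle\int_{Q(z,r)}|\nabla v|^2\lesssim M^3r$.
\item[(iii)] $\displaystyle\int_{B(x,r)}f(y,t)\,dy\lesssim M^5r\int_{B(x,M^4r)}|\omega(y,t)|^2\,dy+M^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $-\Delta p=\p_{ij}(v_iv_j)$, the function $h:=p-q$ is harmonic in $B(0,4)$ at each time. By the mean value property, \eqref{hyp} and \eqref{mass},
$$\int_{-16}^0\sup_{B(0,3)}|h|^{\frac32}\,dt\lesssim\int_{Q(0,4)}|h|^{\frac32}\lesssim M^3 .$$
Hence, for $\rho\le2r$,
\begin{equation}\label{pvsf}
\rho^{-2}\int_{Q(z,\rho)}\big(|v|^3+|p|^{\frac32}\big)\le2\rho^{-2}\int_{Q(z,\rho)}f+O(\rho M^3).
\end{equation}
The last term is $O(M^{-2})$, so (i) follows from Lemma \ref{ckn}. For (ii), take a standard cut-off for $Q(z,2r)$ in \eqref{lei}, and use H\"older's inequality, \eqref{pvsf} and \eqref{mass}:
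$$r^{-1}\int_{Q(z,r)}|\nabla v|^2\lesssim r^{-3}\int_{Q(z,2r)}|v|^2+r^{-2}\int_{Q(z,2r)}\big(|v|^3+|p|^{\frac32}\big)\lesssim M^3 .$$

For (iii), fix the time $t$. Put $B':=B(x,M^2r)$, $B'':=B(x,M^4r)$ and $W:=\|\omega\|_{L^{3/2}(B'')}$. The field $b:=\nabla\times(-\Delta)^{-1}(\one_{B''}\omega)$ satisfies $\|b\|_{L^3}\lesssim W$ by the Hardy-Littlewood-Sobolev inequality. Since $-\Delta v=\nabla\times\omega$, the difference $v-b$ is harmonic in $B''$. So \eqref{harm} gives
$$\|v\|_{L^3(B')}\lesssim W+M^{-2}(M+W)\lesssim W+M^{-1}.$$
Similarly, $q-\mathcal R_i\mathcal R_j(\one_{B'}v_iv_j)$ is harmonic in $B'$, and its $L^{3/2}$ norm is $O(M^2)$. So \eqref{harm} gives
$$\int_{B(x,r)}f\lesssim\|v\|^3_{L^3(B')}+M^{-3}\le M\|v\|^2_{L^3(B')}+M^{-3}\lesssim MW^2+M^{-1}.$$
Finally, $W^2\lesssim M^4r\int_{B''}|\omega|^2$ by H\"older's inequality.
\end{proof}

\section{Quantitative Regions of Regularity}

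Set
\begin{equation}\label{params}
K:=M^{70},\qquad\Lambda:=\exp(M^{\frac72}).
\end{equation}
Given $z_0=(x_0,t_0)\in B(0,1)\times(-1,0]$ and $0<\lambda\le\Lambda^{-2}$, define
\begin{equation}\label{zoom}
V(x,t):=\lambda v(x_0+\lambda x,t_0+\lambda^2t),\qquad F(x,t):=\lambda^3f(x_0+\lambda x,t_0+\lambda^2t),
\end{equation}
and $\Omega:=\nabla\times V$. The estimates of the previous section are scale invariant. Thus Lemma \ref{local} holds for $(V,\Omega,F)$ whenever $z\in B(0,\Lambda)\times[-1,0]$ and $r\le3M$, and
\begin{equation}\label{massF}
\int_{B(0,2\Lambda)}F(x,t)\,dx\lesssim M^3\qquad\text{for } -\Lambda^2\le t\le0 .
\end{equation}

\begin{pro}\label{regions}
Suppose that
\begin{equation}\label{conc}
4\int_{Q(0,\frac12)}F>\ep .
\end{equation}
Then there are $x_*\in B(0,M^4)$, $t_*\in[-\frac14,-K^{-1}]$ and $d\ge K$, with $R:=K^3d\le\Lambda/8$, such that $|\Omega(x_*,t_*)|\ge K^{-1}$ and, for $0\le j\le3$,
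\begin{align}
|\nabla^jV(x,t)|&\lesssim M^{-1}&&\text{if }\ \tfrac d2\le|x-x_*|\le7R,\quad-16\le t\le0,\label{annulus}\\
|\nabla^jV(x,t)|&\lesssim M^{17(j+1)}&&\text{if }\ |x|<\Lambda,\quad|t-t_*|\le K^{-1}.\label{epoch}
\end{align}
\end{pro}

\begin{proof}
\textbf{Step 1: counting the bad balls.}
Call $y\in B(0,\Lambda)$ \textit{bad} if $M^{-2}\int_{Q((y,0),M)}F>\ep$. Choose a maximal family $y_1,\dots,y_N$ of bad points at mutual distances at least $2M$. The balls $B(y_i,M)$ are disjoint, so \eqref{massF} gives $N\lesssim M^3$. By maximality, every bad point lies in $U:=\bigcup_iB(y_i,2M)$. Hence, by Lemma \ref{local}(i),
\begin{equation}\label{good}
|\nabla^jV|\lesssim M^{-1}\qquad\text{on }\big(B(0,\Lambda)\setminus U\big)\times[-16,0],\quad0\le j\le3 .
\end{equation}
By Lemma \ref{local}(ii), the function
$$D(t):=\sum_{i=1}^N\int_{B(y_i,3M)}|\Omega(x,t)|^2\,dx\qquad\text{satisfies}\qquad\int_{-1}^0D\,dt\lesssim NM^4\lesssim M^7 .$$

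\textbf{Step 2: the concentration point.}
Let $\mathcal T$ be the set of $t\in(-\frac14,0)$ with $\int_{B(0,1/2)}F(x,t)\,dx>\frac\ep2$. By \eqref{conc} and \eqref{massF}, we have $\frac\ep4\le\frac\ep8+O(M^3|\mathcal T|)$, so $|\mathcal T|\gtrsim M^{-3}$. The uncentered maximal function of $\one_{(-1,0)}D$ exceeds $M^{11}$ only on a set of measure $O(M^{-4})$. We can therefore choose $t_*\in\mathcal T$ with $t_*\le-M^{-4}$ and
\begin{equation}\label{maxfn}
\int_ID\,dt\le M^{11}|I|\qquad\text{for every interval } I\subset(-1,0)\text{ containing } t_* .
\end{equation}
Since $t_*\in\mathcal T$, Lemma \ref{local}(iii) with $r=\frac12$ gives $\int_{B(0,M^4)}|\Omega(x,t_*)|^2dx\gtrsim M^{-5}$. Hence $|\Omega(x_*,t_*)|\ge M^{-9}\ge K^{-1}$ for some $x_*\in B(0,M^4)$.

\textbf{Step 3: the epoch.}
For $x\notin U$, the bound \eqref{epoch} follows from \eqref{good}. Let $x\in U\cap B(0,\Lambda)$, $r:=M^{-17}$ and $z:=(x,t_*+r^2/8)$. The ball $B(x,M^4r)$ lies in some $B(y_i,3M)$. So Lemma \ref{local}(iii) and \eqref{maxfn} give
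$$r^{-2}\int_{Q(z,r)}F\lesssim M^5r\,M^{11}+M^{-1}=2M^{-1}.$$
By Lemma \ref{local}(i), $|\nabla^jV(x,t)|\lesssim r^{-j-1}$ for $|t-t_*|\le r^2/8$. As $K^{-1}\le r^2/8$, this proves \eqref{epoch}.

\textbf{Step 4: the annulus.}
Among the $N+1$ disjoint shells
$$\big\{\tfrac14K^{4k}\le|x-x_*|<\tfrac14K^{4k+4}\big\},\qquad k=1,\dots,N+1,$$
there is one that contains no $y_i$. Put $d:=K^{4k}$ for this $k$, and $R:=K^3d$. Then $\log(8R)\lesssim M^3\log M$, so $8R\le\Lambda$. The set $\{\frac d2\le|x-x_*|\le7R\}$ lies in $B(0,\Lambda)$, and its distance from every $y_i$ exceeds $2M$. Thus \eqref{annulus} follows from \eqref{good}.
\end{proof}

\section{From the Epoch to the Final Time with One Carleman Weight}

This section is linear and independent of the two preceding ones. Let $K$ be sufficiently large, and let
$$d\ge K,\qquad R:=K^3d,\qquad\tfrac12\le\tau\le1-K^{-1}.$$
For $x\in\R^3$ and $\tau\le t\le16$, define
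\begin{equation}\label{weight}
\ell(x):=4x_1+\sqrt{d^2+|x|^2},\qquad g(x,t):=\frac{R\,\ell(x)-|x|^2-R^2(\sqrt t-1)^2}{4t}.
\end{equation}

\subsection{The Carleman Inequality}

\begin{lemma}\label{carleman}
There is a universal constant $C_1$ such that every smooth, compactly supported $w:\R^3\times[\tau,16)\to\R^3$ satisfies
\begin{multline}\label{carl}
\int_\tau^{16}\!\!\int\big(1+K^3\one_{\{|x|\le d\}}\big)\big(|w|^2+|\nabla w|^2\big)e^g\,dxdt\\
\le C_1\int_\tau^{16}\!\!\int|Lw|^2e^g\,dxdt+C_1R^2\int|w(x,\tau)|^2e^{g(x,\tau)}dx .
\end{multline}
\end{lemma}

\begin{proof}
We have $3\le|\nabla\ell|\le5$ and $|\nabla^k\ell|\lesssim d^{1-k}$ for $k\le4$, $k\ge1$. Moreover,
\begin{equation}\label{ell}
\ell-x\cdot\nabla\ell=\frac{d^2}{\sqrt{d^2+|x|^2}},\qquad\nabla^2\ell\ge\frac{d^2}{(d^2+|x|^2)^{3/2}}\,\mathrm{Id}\ge\frac{\one_{\{|x|\le d\}}}{3d}\,\mathrm{Id}.
\end{equation}
Differentiating \eqref{weight} gives
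$$\p_tg=-\frac{R\ell-|x|^2-R^2}{4t^2}-\frac{R^2}{4t^{3/2}},\qquad\nabla g=\frac{R\nabla\ell-2x}{4t},\qquad\nabla^2g=\frac{R\nabla^2\ell-2\,\mathrm{Id}}{4t}.$$
The terms in $|x|^2$ cancel in $G=\p_tg-\Delta g-|\nabla g|^2$, and we find
$$t^{\frac32}G=-\frac{H}{16\sqrt t}-\frac{R^2}4-\frac{\sqrt t}4(R\Delta\ell-6),\qquad H:=R^2(|\nabla\ell|^2-4)+4R(\ell-x\cdot\nabla\ell).$$
Here $5R^2\le H\le25R^2$ and $\Delta H=O(R^2/d^2)$. Since $d$ is large, it follows that
\begin{equation}\label{positive}
|G|\lesssim R^2\qquad\text{and}\qquad L(t^{\frac32}G)=\frac{H}{32\,t^{3/2}}+O\Big(\frac{R^2}{d^2}\Big)\ge\frac{R^2}{500}.
\end{equation}
By Lemma \ref{weighted} and the formula for $\nabla^2g$,
$$2\big(t^{\frac32}E\big)'\ge\int\Big(\sqrt t\,\big(|\nabla w|^2+R\,\p_{ij}\ell\;\p_iw\cdot\p_jw\big)+L(t^{\frac32}G)|w|^2-t^{\frac32}|Lw|^2\Big)e^g\,dx .$$
Integrate over $[\tau,16]$. We have $E(16)=0$ and $-E(\tau)\le\frac12\int|G||w|^2e^g\,dx\big|_{t=\tau}$. Now \eqref{carl} follows from \eqref{ell} and \eqref{positive}, because $R/d=K^3\le R^2$.
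\end{proof}

\subsection{Transfer of Concentration}

Put $c_0:=(4C_1)^{-\frac12}$, where we may assume $C_1\ge1$.

\begin{pro}\label{transfer}
Let $u:\overline{B(0,6R)}\times[\tau,16]\to\R^3$ be smooth. Suppose that $|u(0,1)|\ge K^{-1}$ and that
\begin{align}
|u|+|\nabla u|&\le1,&|Lu|&\le c_0(|u|+|\nabla u|)&&\text{if }|x|\ge d,\label{outer}\\
|u|+|\nabla u|+|\p_tu|&\le K,&|Lu|&\le K(|u|+|\nabla u|)&&\text{if }|t-1|\le K^{-1}.\label{inner}
\end{align}
Then
$$Y:=\int_{d<|x|<6R}|u(x,\tau)|^2\,dx\ge e^{-5R^2}.$$
\end{pro}

\begin{proof}
\textbf{Step 1: the shape of $\{g\ge0\}$.}
At a point where $g\ge0$, we have
$$R^2(\sqrt t-1)^2\le R\ell-|x|^2\le Rd+5R|x|-|x|^2<9R^2 .$$
This forces $|x|<6R$, $t<16$ and $g\le5R^2$. If in addition $|x|\le d$, then $(\sqrt t-1)^2\le6d/R=6K^{-3}$, and so $|t-1|<K^{-1}$. Two consequences follow. First, \eqref{outer} or \eqref{inner} applies at every point of $\{g\ge0\}$. Second, at time $\tau$ this set lies in $\{d<|x|<6R\}$.

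\textbf{Step 2: applying the Carleman inequality.}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. By Step 1, the field $w:=\chi(g)u$, extended by zero, is admissible in Lemma \ref{carleman}.

On $\{g>1\}$ we have $w=u$. There \eqref{outer} and \eqref{inner} give
$$C_1|Lw|^2\le2C_1\big(c_0^2+K^2\one_{\{|x|\le d\}}\big)\big(|w|^2+|\nabla w|^2\big)\le\tfrac12\big(1+K^3\one_{\{|x|\le d\}}\big)\big(|w|^2+|\nabla w|^2\big).$$
So this region is absorbed by the left side of \eqref{carl}.

For $|x|\le6R$ we have $|\p_tg|+|\nabla g|^2+|\Delta g|\lesssim R^2$. Hence $|Lw|\lesssim K^2+KR^2\lesssim R^3$ on $\{0\le g\le1\}$. This set has measure $O(R^3)$, and $e^g\le e$ on it. Altogether,
\begin{equation}\label{upper}
\iint_{\{g>1\}}|u|^2e^g\,dxdt\lesssim R^9+R^2e^{5R^2}Y .
\end{equation}

\textbf{Step 3: the lower bound.}
Consider the set where $|x|\le R^{-2}$ and $|t-1|\le R^{-2}$. Since $g(0,1)=Rd/4$, we have $g\ge Rd/4-O(1)\ge R$ there. By \eqref{inner}, we also have $|u|\ge K^{-1}-2KR^{-2}\ge(2K)^{-1}$ there. So the left side of \eqref{upper} is $\gtrsim R^{-8}K^{-2}e^R\ge R^{-9}e^R$. For large $R$ this far exceeds $R^9$, and \eqref{upper} gives $e^{5R^2}Y\gtrsim R^{-11}e^R$. In particular $Y\ge e^{-5R^2}$.
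\end{proof}

\section{Proof of Theorem \ref{locest}}

Fix $z_0=(x_0,t_0)\in B(0,1)\times(-1,0]$, and let $K$ and $\Lambda$ be as in \eqref{params}.

\medskip
\noindent\textbf{Step 1: concentration at one scale leaves $L^3$ mass at time $t_0$.}
We claim that, for $0<\lambda\le\Lambda^{-2}$,
\begin{equation}\label{onescale}
\Big(\frac\lambda2\Big)^{-2}\int_{Q(z_0,\frac\lambda2)}f>\ep\quad\Longrightarrow\quad\int_{\lambda<|x-x_0|<\Lambda\lambda}|v(x,t_0)|^3\,dx\ge e^{-\Lambda^2}.
\end{equation}
After the rescaling \eqref{zoom}, the hypothesis becomes \eqref{conc}. Take $x_*$, $t_*$, $d$ and $R$ from Proposition \ref{regions}, and put
$$u(x,t):=\Omega(x_*+x,\,t_*+1-t),\qquad\tau:=1+t_* .$$
The vorticity equation $\p_t\Omega-\Delta\Omega=\Omega\cdot\nabla V-V\cdot\nabla\Omega$ gives
$$|Lu|\le|\nabla V||u|+|V||\nabla u|,\qquad|\p_tu|\lesssim|\nabla^3V|+|V||\nabla^2V|+|\nabla V|^2,$$
where $V$ is evaluated at the corresponding point. For large $M$, therefore, \eqref{annulus} implies \eqref{outer}, and \eqref{epoch} implies \eqref{inner}. Proposition \ref{transfer} yields
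$$\int_{d<|x-x_*|<6R}|\Omega(x,0)|^2\,dx\ge e^{-5R^2}.$$
Let $A:=\{\frac d2<|x-x_*|<7R\}$. Choose $\phi\in C_0^\infty(A;[0,1])$ with $|\nabla\phi|\le1$ and $\phi=1$ on $\{d<|x-x_*|<6R\}$. At time $0$, integration by parts, \eqref{annulus} and H\"older's inequality give
$$e^{-5R^2}\le\int\phi|\Omega|^2\,dx=\int V\cdot\nabla\times(\phi\,\Omega)\,dx\lesssim\int_A|V|\,dx\lesssim R^2\|V(\cdot,0)\|_{L^3(A)} .$$
Thus $\int_A|V(x,0)|^3dx\ge e^{-16R^2}\ge e^{-\Lambda^2}$. Since $A\subset\{1<|x|<\Lambda\}$, this proves \eqref{onescale}.

\medskip
\noindent\textbf{Step 2: summing over scales.}
Let $n$ be the least integer greater than $M^3e^{\Lambda^2}$, and consider the $n$ scales $\lambda=\Lambda^{-2},\dots,\Lambda^{-n-1}$. The corresponding annuli in \eqref{onescale} are disjoint subsets of $B(0,4)$, and $\int_{B(0,4)}|v(x,t_0)|^3dx\le M^3$. So the hypothesis of \eqref{onescale} fails for at least one of these scales. At that scale, Lemma \ref{local}(i) gives $|v(z_0)|\lesssim\lambda^{-1}\le\Lambda^{n+1}$. Hence, for large $M$,
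$$|v(z_0)|\le\exp\exp(2\Lambda^2)\le\exp\exp\exp(M^4).\eqno\Box$$

\section{Proof of Theorem \ref{rate}}

Put $m(t):=\log\log\log((T_*-t)^{-\frac14})$, which increases to infinity as $t\uparrow T_*$. Suppose that \eqref{rateeq} fails. Since $\alpha<\frac14$, there is $t_1\in(0,T_*)$ such that
$$\|v(\cdot,s)\|_{L^3(B(x_0,\delta))}\le m(t)^{\frac14}\qquad\text{whenever } t_1\le s\le t<T_* .$$
Fix $\rho>0$ with $4\rho\le\delta$ and $16\rho^2<T_*-t_1$. Recall that $p\in L^{3/2}(B(0,4)\times(0,T_*))$. Hence, for all $t$ close to $T_*$, the rescaled solution with velocity $(y,s)\mapsto\rho v(x_0+\rho y,t+\rho^2s)$ satisfies the hypotheses of Theorem \ref{locest} with $M=m(t)^{\frac14}$. So there is $t_2<T_*$ such that
$$|v(x,t)|\le\rho^{-1}(T_*-t)^{-\frac14}\qquad\text{on } B(x_0,\rho)\times(t_2,T_*).$$

On this cylinder write $p=\tilde q+\tilde h$, where $\tilde q:=\mathcal R_i\mathcal R_j(\one_{B(x_0,\rho)}v_iv_j)$. The $L^{3/2}$ and $L^6$ norms of $\tilde q(\cdot,t)$ are at most $C(\rho)(T_*-t)^{-\frac12}$. In particular $\tilde h\in L^{3/2}_{x,t}$. Being harmonic in $x$, it belongs to $L^{3/2}(t_2,T_*;L^\infty(B(x_0,\frac\rho2)))$. By H\"older's inequality, for small $r$,
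$$r^{-2}\int_{Q((x_0,T_*),r)}\big(|v|^3+|\tilde q|^{\frac32}+|\tilde h|^{\frac32}\big)\le C'\big(r^{\frac32}+r^{\frac34}+r\big),$$
with $C'$ independent of $r$. The right side tends to zero with $r$. By Lemma \ref{ckn}, the point $(x_0,T_*)$ is not singular, which is a contradiction.\hfill$\Box$

\end{document}
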